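\documentclass{elsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\lb}{\bar l}
\newcommand{\lD}{\bar l_\Delta}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\dip}{(\alpha_1-\beta_1)_{\pi^\pm}}
\newcommand{\qua}{(\alpha_2-\beta_2)_{\pi^\pm}}
\newcommand{\un}{\times10^{-4}\,{\rm fm}^3}

\begin{document}
\begin{frontmatter}

\title{A two-loop low-energy theorem for the polarizability of the charged pion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the polarizabilities of the charged pion to the axial form factor $F_A$ in $\pi\to e\nu\gamma$, at two loops in chiral perturbation theory. To this end we recalculate $F_A$ analytically, and correct a chiral logarithm in the formula from which $\lb_6-\lb_5$ was determined. For the combination $(\alpha_1-\beta_1)+M_\pi^2(\alpha_2-\beta_2)/6$, the low-energy constants (LECs) at order $p^6$ reduce to two numbers, fixed by the $\langle VV\rangle$ and $\langle VAP\rangle$ correlators. With present input we obtain $\dip=(4.6\pm0.4)\un$, in place of the standard prediction $(5.7\pm1.0)\un$.
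\end{abstract}

\end{frontmatter}

\section{Introduction}

We extend to two loops the current algebra relation \cite{Terentev} between the polarizability of the charged pion and radiative pion decay, in the framework of chiral perturbation theory (ChPT) \cite{GL}. The polarizabilities were worked out at this order by B\"urgi \cite{Burgi} and by Gasser, Ivanov and Sainio \cite{GIS}. The result of the latter authors,
\begin{equation}\label{old}
\dip=(5.7\pm1.0)\un\,,
\end{equation}
is still the reference value. As far as we know, neither dispersive analyses \cite{GMM,HPS,DP} nor lattice calculations \cite{lattice} have superseded it. The smaller error quoted in Ref.~\cite{PIBETA} refers to the one-loop relation and does not cover the corrections to it. From the relation derived below, we find
\begin{equation}\label{new}
\dip=(4.6\pm0.4)\un\,.
\end{equation}
The COMPASS Collaboration \cite{COMPASS}, assuming $\alpha_1+\beta_1=0$, has measured
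\begin{equation}\label{compass}
\dip=(4.0\pm1.2_{\rm stat}\pm1.4_{\rm syst})\un\,.
\end{equation}

Most of the error in Eq.~(\ref{old}) comes from $\lD=\lb_6-\lb_5$, taken from the two-loop analysis of $F_A$ \cite{BT,Geng}. Treating the two observables together improves on this in three ways. First, a large chiral logarithm proportional to $\lb_1-\lb_2$ cancels between them. The cancellation is incomplete in Eq.~(\ref{old}), because Refs.~\cite{GIS} and \cite{BT} use different values of $\lb_1-\lb_2$. Second, the comparison reveals an incorrect logarithm in the two-flavour formula for $F_A$. Third, most of the LECs at order $p^6$ drop out. Here we borrow an idea of Garc\'ia-Mart\'in and Moussallam \cite{GMM}, who noted, building on Ref.~\cite{KMS}, that $6(\alpha_1-\beta_1)+M_\pi^2(\alpha_2-\beta_2)$ involves a single such coupling for the \emph{neutral} pion.

The relation we obtain, Eq.~(\ref{theorem}), is exact at order $p^6$. The number (\ref{new}) requires in addition data, a large-$N_C$ estimate of one coupling and an estimate of higher orders. Its error, like the one in Eq.~(\ref{old}), is thus not a rigorous bound.

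Sections 2 and 3 contain the definitions, the Lagrangian and the LECs. The diagrams for $F_A$ are evaluated in Section 4 and summed in Section 5. Section 6 gives the low-energy theorem and its numerical analysis, and Section 7 a summary. We compare with earlier calculations in Appendix A, and treat the two-loop integrals in Appendix B.

\section{Kinematics}

We work in two-flavour QCD in the isospin limit, without virtual photons. Let $H_{++}$ be the Born-subtracted helicity non-flip amplitude for $\gamma\gamma\to\pi^+\pi^-$, normalized as in Ref.~\cite{GIS}. Then
\begin{equation}
\frac{\alpha}{M_\pi}H_{++}(s,t=M_\pi^2)=\dip+\frac{s}{12}\qua+O(s^2)\,.
\end{equation}
At $s=2M_\pi^2$, the analogue of the Cheng--Dashen point in $\pi N$ scattering \cite{CD}, the two terms displayed add up to
\begin{equation}\label{Sigma}
\Sigma=\dip+\frac{M_\pi^2}{6}\qua\,.
\end{equation}

To define the axial form factor, we use Euclidean notation and treat the photon as a background field. On isovectors, $D_\mu=\partial_\mu+v_\mu$, where $v_\mu$ is a plane wave $e^{iq\cdot x}$ times the antisymmetric charge matrix. For a real photon, $\cF_{\mu\nu}=[D_\mu,D_\nu]$ obeys
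\begin{equation}\label{real}
\partial_\mu\cF_{\mu\nu}=0\,,\qquad \partial^2\cF_{\mu\nu}=0\,.
\end{equation}
The pion wave function $\phi$ solves $(M_\pi^2-D^2)\phi=0$ and has momentum $p$ at $v_\mu=0$. To first order in $v_\mu$, the matrix element of the axial current is
\begin{equation}\label{defGamma}
\langle0|A_\mu|\pi\rangle=F_\pi D_\mu\phi+\Gamma_A(w)\,\cF_{\mu\nu}D_\nu\phi\,,\qquad w=-\frac{(p+q)^2}{M_\pi^2}\,,
\end{equation}
so that $wM_\pi^2$ is the squared mass of the lepton pair. The conventional form factor is $F_A=\sqrt2M_\pi\Gamma_A$.

The only Lorentz scalar linear in the field strength is $\cF_{\mu\nu}p_\mu q_\nu$, and it vanishes. This gives a rule that we use repeatedly:

\medskip
\noindent(R) \emph{A term of the form $D_\mu(\text{Lorentz scalar})$ does not contribute to $\Gamma_A$.}

\section{The effective Lagrangian and its couplings}

We use the $O(4)$ notation of Ref.~\cite{GL}, with $U=(U^0,{\bf U})$, ${\bf U}=\pi/F$, $U^0=\sqrt{1-{\bf U}^2}$ and
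\begin{equation}
\nabla_\mu U^0=\partial_\mu U^0+a_\mu\cdot{\bf U}\,,\qquad \nabla_\mu{\bf U}=D_\mu{\bf U}-a_\mu U^0\,.
\end{equation}
With $\mathbb F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$, the Euclidean Lagrangians read
\begin{align}
{\mathcal L}_2={}&\tfrac12F^2\,\nabla_\mu U^T\nabla_\mu U-F^2M^2U^0\,,\nonumber\\
{\mathcal L}_4={}&-l_1(\nabla_\mu U^T\nabla_\mu U)^2-l_2(\nabla_\mu U^T\nabla_\nu U)^2\nonumber\\
&-l_5\,U^T\mathbb F_{\mu\nu}\mathbb F_{\mu\nu}U-l_6\,\nabla_\mu U^T\mathbb F_{\mu\nu}\nabla_\nu U+\cdots\,.
\end{align}
The current $A_\mu$ is minus the derivative of the action with respect to $a_\mu$. We take the $l_4$ term in the form $\nabla\chi^T\nabla U$ of Refs.~\cite{GL,BCE}. The omitted terms then enter $\Gamma_A$ only through $M_\pi$ and $F_\pi=F(1+\xi\lb_4+\cdots)$. Here and below,
\begin{equation}
N=16\pi^2\,,\qquad \xi=\frac{M_\pi^2}{NF_\pi^2}\,,\qquad l=\ln\frac{M_\pi^2}{\mu^2}\,.
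\end{equation}
In terms of the scale independent couplings,
\begin{equation}\label{lbar}
2l_1^r-l_2^r=\frac{\lb_1-\lb_2}{3N}\,,\qquad 4l_5^r-2l_6^r=\frac{\lD}{3N}\,,\qquad l_4^r=\frac{\lb_4+l}{N}\,.
\end{equation}

The couplings $c_i^r$ of ${\mathcal L}_6$ \cite{BCE} enter $\gamma\gamma\to\pi^+\pi^-$ through \cite{GIS}
\begin{align}\label{ab}
a_1^r&=-16N^2(6c_6^r+c_{29}^r-c_{30}^r-3c_{34}^r+c_{35}^r+2c_{46}^r-4c_{47}^r+c_{50}^r)\,,\nonumber\\
a_2^r&=N^2(8c_{29}^r-8c_{30}^r+c_{31}^r+c_{32}^r-2c_{33}^r+4c_{44}^r+8c_{50}^r-4c_{51}^r)\,,\nonumber\\
b^r&=-\tfrac12N^2(c_{31}^r+c_{32}^r-2c_{33}^r-4c_{44}^r)\,.
\end{align}
Their contribution to $\Gamma_A$ is $-M_\pi^2F_\pi^{-3}\,[r_{A1}^r+\frac12(1-w)r_{A2}^r]$, where \cite{BCE}
\begin{align}\label{rA}
r_{A1}^r&=8(6c_6^r-2c_{34}^r+c_{35}^r-c_{44}^r+2c_{46}^r-2c_{47}^r+c_{50}^r)\,,\nonumber\\
r_{A2}^r&=4(2c_{44}^r-4c_{50}^r+c_{51}^r)\,.
\end{align}
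The three-flavour counterpart is given in Eq.~(4.3) of Ref.~\cite{UP}.

Only two combinations of these thirteen couplings will survive. The first is $c_{34}^r$, which governs the quark mass dependence of $\langle VV\rangle$ and obeys a sum rule \cite{KMS}. We use
\begin{equation}\label{c34}
c_{34}^r(M_\rho)=(1.2\pm0.6)\times10^{-5}\,.
\end{equation}
This is the value of Ref.~\cite{GMM}, with the error enlarged from 0.4 to allow for Zweig rule violation of the size assumed in Ref.~\cite{UP}. The second is
\begin{equation}\label{cP}
c_P^r=c_{44}^r+4c_{47}^r-\tfrac12c_{51}^r+\frac{l_4^r\,\lD}{12N}\,.
\end{equation}
It is the constant that accompanies the pion pole in $\langle VAP\rangle$, when the $V$ and $A$ momenta are lightlike. The last term appears because the $l_4$ vertex multiplies a pseudoscalar source of virtuality $k^2$ by $1+l_4k^2/F^2$. In the three-flavour basis that vertex is absent, and $c_P$ corresponds to $F^2(C_{78}+4C_{82}-\frac12C_{88})$ \cite{KN,VAP}. Matching $\langle VAP\rangle$ to the operator product expansion at large $N_C$, Eq.~(37) of Ref.~\cite{VAP} gives
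\begin{equation}\label{cPnum}
c_P=-\frac{F^4}{8}\Big(\frac1{M_V^2M_A^2}+\frac1{M_V^2M_P^2}+\frac1{M_A^2M_P^2}\Big)=-(2.7\pm1.4)\times10^{-5}\,.
\end{equation}
We have set $F=F_\pi$, $M_V=M_A/\sqrt2=770$ MeV and $M_P=1.3$ GeV, and identify the result with $c_P^r(M_\rho)$. As the error we take the entire contribution of the pseudoscalar resonance, which is absent in Ref.~\cite{KN}. Varying $M_A$ between 1.0 and 1.23 GeV changes $c_P$ by at most $0.4\times10^{-5}$.

All other input is that of Ref.~\cite{GIS}: $F_\pi=92.4$ MeV, $M_\pi=139.57$ MeV, $\mu=M_\rho=770$ MeV, and
\begin{equation}\label{li}
\lb_1=-0.4\pm0.6\,,\ \ \lb_2=4.3\pm0.1\,,\ \ \lb_3=2.9\pm2.4\,,\ \ \lb_4=4.4\pm0.2\,.
\end{equation}
Hence $\xi=0.01445$ and $l=-3.416$.

\section{Evaluation of the diagrams}

We work in $d=4-2\epsilon$ dimensions, in position space and to first order in $v_\mu$. Put $z=y-x$. Let $G(z)$ be the free propagator and $\Omega(y,x)=\exp(-\int_x^yv\cdot dx')$ the phase along the straight line. Differentiation in $y$ gives
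\begin{equation}\label{K}
D_\mu\Omega=K_\mu\Omega\,,\qquad K_\mu=-\int_0^1d\lambda\,(1-\lambda)\,\cF_{\mu\nu}(y-\lambda z)\,z_\nu\,.
\end{equation}
We have $z\cdot K=0$, and $\partial\cdot K=0$ by Eq.~(\ref{real}). Therefore $D^2(\Omega G)=\Omega\,\partial^2G$, and the propagator in the wave is simply $\Omega G$, as is well known \cite{Schwinger}. At coincident points,
\begin{align}\label{tad}
&\langle\pi^i\pi^k\rangle=\Delta\,\delta^{ik}\,,\qquad\langle\pi^iD_\mu\pi^k\rangle=0\,,\nonumber\\
&\langle D_\mu\pi^iD_\nu\pi^k\rangle=\tfrac12\Delta\,\cF^{ik}_{\mu\nu}+{\rm const}\cdot\delta^{ik}\delta_{\mu\nu}\,,
\end{align}
where $\Delta=G(0)$ has the finite part $M^2l/N$.

From ${\mathcal L}_2$ one obtains the four-pion vertex and the current
\begin{align}\label{L2}
{\mathcal L}_{\rm int}&=\frac1{8F^2}\,\pi^2(M^2-\partial^2)\pi^2\,,\nonumber\\
A_\mu&=FD_\mu\pi+\frac1{2F}D_\mu(\pi\,\pi^2)-\frac1F\,\pi^2D_\mu\pi+O(\pi^5)\,.
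\end{align}
The derivative part of the vertex is $(\pi\cdot\partial_\mu\pi)^2/2F^2$. Its tadpole multiplies the kinetic term by $1+\Delta/F^2$, so the external pion carries the factor
\begin{equation}\label{Z}
Z^{1/2}=1-\Delta/2F^2\,.
\end{equation}

\subsection{Tree and one-loop graphs}

By (R), graphs in which the current couples through $D_\mu\pi$ alone can be dropped. The two-pion vertices from $l_5$ and $l_6$ are of order $\cF^2$, after a partial integration in the latter case. What remains is the current from ${\mathcal L}_4$,
\begin{align}
A_\mu={}&4l_5\,\cF_{\mu\nu}D_\nu(U^0{\bf U})-2l_6\,U^0\cF_{\mu\nu}D_\nu{\bf U}\nonumber\\
&+2l_6\,D_\nu(\partial_\mu U^0D_\nu{\bf U}-\partial_\nu U^0D_\mu{\bf U})\nonumber\\
&-4l_1\,D_\mu{\bf U}\,(D_\nu{\bf U}\cdot D_\nu{\bf U})-4l_2\,D_\nu{\bf U}\,(D_\mu{\bf U}\cdot D_\nu{\bf U})+\cdots\,.
\end{align}
We expand to third order in $\pi$ and use Eq.~(\ref{tad}). With $\delta=\Delta/F^2$, the five terms contribute to $F\Gamma_A$ the amounts
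\[
4l_5(1-\tfrac52\delta)\,,\quad-2l_6(1-\tfrac32\delta)\,,\quad2l_6\delta\,,\quad-4l_1\delta\,,\quad2l_2\delta\,.
\]
Including the factor (\ref{Z}),
\begin{equation}\label{G1}
F\,\Gamma_A^{(1)}=(4l_5-2l_6)(1-3\delta)-2(2l_1-l_2)\,\delta\,.
\end{equation}

\subsection{Two-loop graphs}

Tadpoles at vertices from ${\mathcal L}_2$ do not depend on the field, because the two derivatives in Eq.~(\ref{tad}) are then contracted. They only renormalize mass and kinetic terms, or produce terms excluded by (R). Thus the only contribution comes from the sunset graph built from $-\pi^2D_\mu\pi/F$ at $y$ and $(\phi\cdot\pi)(M^2-\partial^2)\pi^2/2F^2$ at $x$. The factor $D_\mu\pi$ is contracted either with $\phi\cdot\pi$ or with $\pi^2$. Since $\Omega$ is orthogonal, the two possibilities give
\begin{equation}\label{sun1}
\frac1{2F^3}\int d^dz\,\Big\{6B\,(\partial_\mu G+K_\mu G)+4G\,(M^2-\partial^2)\big[G\partial_\mu G+K_\mu G^2\big]\Big\}\,\Omega\phi\,.
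\end{equation}
Here $B=(M^2-\partial^2)G^2$, and the derivatives act on $z$ at fixed $y$, inside the braces only.

Define the radial function $k$ by $\partial_\mu k=B\,\partial_\mu G$. The terms without $K_\mu$ are then $\partial_\mu h$, with $h=2GB+4k$. Because
\[
\int d^dx\,(\partial_\mu h+K_\mu h)\,\Omega\phi=D_\mu\int d^dx\;h\,\Omega\phi\,,
\]
rule (R) allows us to replace $\partial_\mu h$ by $-K_\mu h$. Next, Eq.~(\ref{real}) and a partial integration in $\lambda$ give
\[
\partial^2K_\mu=0\,,\qquad z\cdot\partial K_\mu=-\int_0^1d\lambda\,\lambda\,\cF_{\mu\nu}(y-\lambda z)\,z_\nu\,.
\]
The expression (\ref{sun1}) therefore becomes
\begin{align}\label{sun2}
\frac1{2F^3}\int_0^1d\lambda\int d^dz\,&\Big\{\tfrac{16}3\lambda\,\partial_\nu G^3-(1-\lambda)\,z_\nu\,(8GB-4k)\Big\}\nonumber\\
&\times\cF_{\mu\nu}(y-\lambda z)\,\phi(y-z)\,.
\end{align}
This is a Fourier transform at momentum $P=p+\lambda q$. We set $M=1$ and $\zeta=-P^2$, and denote the transforms of $G^3$ and $8GB-4k$ by $S(\zeta)$ and $g(\zeta)$. With $\partial_\nu\to iP_\nu$, $z_\nu\to-2iP_\nu\,d/d\zeta$ and $\cF_{\mu\nu}q_\nu=0$, we arrive at
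\begin{equation}\label{G2}
F^3\,\Gamma_A^{(2)}=\int_0^1d\lambda\,\Big\{(1-\lambda)\,g'(\zeta)+\tfrac83\lambda\,S(\zeta)\Big\}\,,\qquad\zeta=1-\lambda+\lambda w\,.
\end{equation}
The two-loop vertex is thereby reduced to a single integral over two-point functions.

\section{The two-loop form factor}

In Appendix B we show that Eq.~(\ref{G2}) equals
\begin{equation}\label{G2res}
F^3\,\Gamma_A^{(2)}=C^2\Big\{-\frac{40-w}{36\,\epsilon}+\Phi(w)\Big\}\,,\qquad C=\frac{(4\pi)^\epsilon\,\Gamma(1+\epsilon)}N\,.
\end{equation}
The function $\Phi$ is finite and analytic apart from the three-pion cut $w\ge9$. Its expansion begins with
\begin{equation}\label{Phi}
\Phi(w)=-\frac1{16}+\Big(\frac{559}{144}-\frac{7\pi^2}{18}\Big)(1-w)+O\big((1-w)^2\big)\,.
\end{equation}
At $w=0$ these two terms give $-0.019$, while the numerical representation in Ref.~\cite{BT} gives $\Phi(0)=-0.017$. We use the latter; the difference is immaterial.

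The subtraction prescription of Ref.~\cite{BCE} replaces $-C^2/\epsilon$ by $2(l+1)/N^2$, and $\delta$ by $\xi l$. We add Eqs.~(\ref{G1}), (\ref{G2res}) and the contribution from ${\mathcal L}_6$, and express $F$ through $F_\pi$. For $f=3NF_\pi\Gamma_A$, the result is
\begin{align}\label{f}
f(w)=\lD+\xi\Big\{&\lD(\lb_4-3l)-2l(\lb_1-\lb_2)+\frac{40-w}6(l+1)+3\Phi(w)\nonumber\\
&-3N^2\big[r^r_{A1}+\tfrac12(1-w)r^r_{A2}\big]\Big\}+O(\xi^2)\,.
\end{align}
Reference \cite{BT} has $\lb_4-2l$ instead of $\lb_4-3l$. All other loop contributions agree, see Appendix A.

\section{Pion polarizabilities: a low-energy theorem}

\subsection{Chiral expansion}

Put $\kappa=\alpha/(24\pi^2F_\pi^2M_\pi)$. Up to terms of order $\xi^2$, the results in Section 6.1 of Ref.~\cite{GIS} may be written as
\begin{align}
\frac{\dip}\kappa=\lD+\xi\Big\{&\tfrac32(a_1^r+8b^r)+2\lD(\lb_4-l)-2l(\lb_1-\lb_2)+\tfrac{65}6l\nonumber\\
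&+\tfrac23(\lb_1+\lb_2)-\tfrac12\lb_3-\tfrac{263}{72}+\tfrac{53}{32}\pi^2\Big\}\,,\label{d1}\\
\frac{M_\pi^2\qua}{6\kappa}=\tfrac12+\xi\Big\{&3(a_2^r-2b^r)-\lD(l+1)-\tfrac52l-\tfrac{109}{90}\lb_1-\tfrac{119}{90}\lb_2\nonumber\\
&-\tfrac2{15}\lb_3+\lb_4-\tfrac{14}{45}-\tfrac{1199}{7680}\pi^2\Big\}\,.\label{d2}
\end{align}
We subtract $f(0)$ from Eq.~(\ref{d1}). The leading term cancels, and so does the logarithm $l(\lb_1-\lb_2)$, which by itself contributes $-0.9\un$. Since $\kappa f=\sqrt2\,\alpha F_A/(F_\pi M_\pi^2)$, we get
\begin{align}\label{rel1}
\dip=\frac{\sqrt2\,\alpha F_A(0)}{F_\pi M_\pi^2}+\kappa\xi\Big\{&h^r+\lD(\lb_4+l)+\tfrac{25}6l+\tfrac23(\lb_1+\lb_2)-\tfrac12\lb_3\nonumber\\
&-\tfrac{743}{72}+\tfrac{53}{32}\pi^2-3\Phi(0)\Big\}\,,
\end{align}
with $h^r=\frac32(a_1^r+8b^r)+3N^2(r^r_{A1}+\frac12r^r_{A2})$.

We now add Eq.~(\ref{d2}). According to Eqs.~(\ref{ab}) and (\ref{rA}),
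\begin{align*}
a_1^r+2a_2^r+4b^r&=-8N^2(12c_6^r-6c_{34}^r+2c_{35}^r-2c_{44}^r+4c_{46}^r-8c_{47}^r+c_{51}^r)\,,\\
2r^r_{A1}+r^r_{A2}&=8\,(12c_6^r-4c_{34}^r+2c_{35}^r-c_{44}^r+4c_{46}^r-4c_{47}^r+\tfrac12c_{51}^r)\,.
\end{align*}
Together with Eqs.~(\ref{lbar}) and (\ref{cP}), this implies
\begin{equation}
h^r+3(a_2^r-2b^r)+\lD(\lb_4+l)=12N^2(2c_{34}^r+c_P^r)\,.
\end{equation}
We have thus established the \emph{low-energy theorem}
\begin{equation}\label{theorem}
\boxed{\;\Sigma=\frac{\sqrt2\,\alpha F_A(0)}{F_\pi M_\pi^2}+\frac{\alpha}{24\pi^2F_\pi^2M_\pi}\Big\{\frac12+\xi\,(\bar\sigma+\bar\tau+R)+O(\xi^2)\Big\}\;}
\end{equation}
where $O(\xi^2)$ is understood up to logarithms, and
\begin{align}\label{str}
\bar\sigma&=24N^2c_{34}^r-\lD(l+1)\,,\qquad\bar\tau=12N^2c_P^r+\tfrac53l\,,\nonumber\\
R&=-\tfrac{49}{90}\lb_1-\tfrac{59}{90}\lb_2-\tfrac{19}{30}\lb_3+\lb_4-\tfrac{3827}{360}+\tfrac{11521}{7680}\pi^2-3\Phi(0)\,.
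\end{align}
The couplings $c_6,c_{35},c_{46},c_{50}$ have disappeared. So have $c_{29},\ldots,c_{33}$, which receive scalar and tensor exchange contributions of undetermined sign.

The logarithms in Eq.~(\ref{str}) can be checked without reference to the Compton amplitude, by verifying that $\bar\sigma$ and $\bar\tau$ are separately scale independent.

\begin{enumerate}
\item Consider the coefficient of $e^2F_{\mu\nu}F^{\mu\nu}$ in the Minkowski space effective action of the photon. The coupling $c_{34}$ contributes $4c^r_{34}M^2/F^2$. The vertex from ${\mathcal L}_4$ is $-\lD(\pi_1^2+\pi_2^2)/(12NF^2)$, and closing its pion lines gives $-\lD\,lM^2/(6N^2F^2)$. The sum is proportional to $M^2(24N^2c_{34}^r-\lD l)$, whose derivative with respect to $M^2$ is $\bar\sigma$. This quantity plays the part of the $\sigma$-term in $\pi N$ scattering.

\item The derivation of Eq.~(\ref{G2}) also applies to $\langle VAP\rangle$, with $\zeta=(1-\lambda)k^2+\lambda w$. The derivative in $k^2$ has the same pole as $\frac13g''+\frac49S'$. By Appendix B this is $-5C^2/(18\epsilon)$, which adds $\frac53\,l$ to the slope of $f/\xi$. This is the logarithm in $\bar\tau$.
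\end{enumerate}

\subsection{Estimating the uncertainties}

From here on, dipole (quadrupole) polarizabilities are in units of $10^{-4}\,{\rm fm}^3$ ($10^{-4}\,{\rm fm}^5$). In these units $\kappa=1.986$, and Eq.~(\ref{theorem}) reads
\begin{equation}\label{num}
\Sigma=440.5\,F_A(0)+0.993+0.0287\,(\bar\sigma+\bar\tau+R)\,.
\end{equation}

We begin with $F_A$. The PIBETA experiment \cite{PIBETA} essentially measures its sum with the vector form factor $F_V$,
\begin{equation}\label{pibeta}
F_A=0.03853-1.0286\,F_V\pm0.00014\,.
\end{equation}
Isospin symmetry relates $F_V$ to the width of the neutral pion. With $\Gamma_{\gamma\gamma}=7.80\pm0.12$ eV \cite{PrimEx},
\begin{equation}\label{cvc}
\frac{M_{\pi^+}}{M_{\pi^0}}\,\frac1\alpha\sqrt{\frac{2\Gamma_{\gamma\gamma}}{\pi M_{\pi^0}}}=0.0272\pm0.0002\,.
\end{equation}
The mass ratio is often omitted. It is needed because the form factors in the decay rate are normalized with $M_{\pi^+}$: only with it does the anomaly prediction for $\Gamma_{\gamma\gamma}$ reproduce the anomaly prediction $F_V=M_{\pi^+}/(4\sqrt2\pi^2F_\pi)=0.0271$.

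Following Ref.~\cite{UP}, we subtract 2.5\% for isospin breaking in $\pi^0\to\gamma\gamma$ (see also Ref.~\cite{Lin}) and add 0.9\% for isospin breaking in $F_V$. This gives $F_V=0.0267\pm0.0004$, where we have enlarged the error so that it reaches the anomaly value. We allow a further 0.0002 in $F_A$ for radiative corrections without large logarithms, which are below 1\% of the rate \cite{Boyle}. Finally, the data are centred near $w=1/4$, and the slope $dF_A/dw\simeq2\times10^{-4}$ \cite{UP} lowers $F_A$ by 0.00005 at $w=0$. Altogether,
\begin{equation}\label{FA}
F_A(0)=0.0110\pm0.0005\,.
\end{equation}

With the estimate $r^r_{A1}+\frac12r^r_{A2}=0$ of Ref.~\cite{BT}, Eq.~(\ref{f}) becomes $f(0)=1.212\,\lD-0.697$. From $f(0)=2.44$ we get $\lD=2.6$. This value is needed only in $\bar\sigma$, and we keep the error $\pm0.3$ of Ref.~\cite{GIS}. Equations (\ref{c34}), (\ref{cPnum}) and (\ref{li}) then lead to
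\begin{equation}
\bar\sigma=13.5\pm3.7\,,\qquad\bar\tau=-13.7\pm4.4\,,\qquad R=4.2\pm1.6\,.
\end{equation}
The error in $\bar\tau$ includes a variation of the matching scale between 500 MeV and 1 GeV.

The two-loop correction in Eq.~(\ref{num}) is only 0.11. This is partly due to a cancellation between $\bar\sigma$ and $\bar\tau$, on which we do not rely when estimating order $p^8$. We take instead the largest single term, 0.39, and multiply it by the relative two-loop correction to $\qua$, which is 36\% \cite{GIS} and reflects the strong $S$-wave rescattering. We round the product up to $\pm0.15$. Adding the errors in Table~\ref{tab:err} in quadrature,
\begin{equation}\label{Sigmanum}
\Sigma=4.85+0.99+0.11=5.95\pm0.32\,.
\end{equation}

\begin{table}[ht]
\centering
\caption{\small Uncertainties in $\Sigma$ and in the dipole polarizability.}\label{tab:err}
\begin{tabular}{c||c|c|c|c|c|c||c}\hline
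&$F_A$&$\bar\sigma$&$\bar\tau$&$R$&$O(p^8)$&$\qua$&total\\\hline
$\Sigma$&0.22&0.11&0.13&0.05&0.15&--&0.32\\
$\dip$&0.21&0.10&0.12&0.04&0.14&0.29&0.42\\\hline
\end{tabular}
\end{table}

\subsection{Values of the polarizabilities}

It remains to remove the quadrupole term, whose weight in Eq.~(\ref{Sigma}) is $M_\pi^2/6=0.0834\ {\rm fm}^{-2}$. We take it from dispersion theory. Dai and Pennington \cite{DP} find $\qua=13.0$, 15.7 and 20.9 for $\dip=0$, 4.0 and 11.6, that is,
\begin{equation}\label{DP}
\qua=13.0+0.68\,\dip+\delta_Q\,.
\end{equation}
They expand at $t=u$, which makes no difference at first order in $s$. Their error is $\pm1.1$, and varying their model for the left-hand cut moves the central value by up to 2.5. We adopt the larger uncertainty $\delta_Q=0\pm3.7$ of the Roy--Steiner sum rule \cite{HPS}, whose central value 15.3 is consistent with Eq.~(\ref{DP}). Solving Eqs.~(\ref{Sigma}), (\ref{num}) and (\ref{DP}),
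\begin{align}\label{lin}
\dip=4.61&+417\,[F_A(0)-0.0110]\nonumber\\
&+0.027\,(\bar\sigma+\bar\tau+R-4.0)-0.079\,\delta_Q\,.
\end{align}
With the errors in Table~\ref{tab:err}, this gives
\begin{equation}\label{final}
\dip=(4.6\pm0.4)\un\,.
\end{equation}

As a test, we evaluate Eq.~(\ref{rel1}) with $r^r_{A1}+\frac12r^r_{A2}=0$ and with the two model estimates considered in Ref.~\cite{GIS}, $a_1^r+8b^r=0$ and $-5.7$. This uses neither Eq.~(\ref{DP}) nor the values of $c_{34}^r$ and $c_P^r$. The results are 4.7 and 4.5, on either side of Eq.~(\ref{final}).

Other choices for $F_A$ can be inserted in Eq.~(\ref{lin}). The older value $F_V=0.0259$ used in Ref.~\cite{PIBETA} would give 5.0. The fit in which $F_V$ is left free, $F_A=0.0117\pm0.0017$, gives $4.9\pm0.8$.

The result (\ref{final}) agrees with the COMPASS measurement (\ref{compass}). It lies two standard deviations below the MAMI value $11.6\pm3.4$ \cite{MAMI}. The polarizabilities of Fil'kov and Kashevarov \cite{FK} correspond to $\Sigma\simeq15$, far outside the range (\ref{Sigmanum}).

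\section{Summary and outlook}

\begin{enumerate}
\item The two-loop part of the axial form factor in $\pi\to e\nu\gamma$ is a single integral over sunset functions, Eq.~(\ref{G2}). We have obtained its value and slope at the soft photon point in closed form, and have corrected one chiral logarithm in the two-flavour formula.

\item The combination $\Sigma$ obeys the low-energy theorem (\ref{theorem}). Of the thirteen couplings at order $p^6$ in $\gamma\gamma\to\pi^+\pi^-$, only one constant from $\langle VV\rangle$ and one from $\langle VAP\rangle$ remain.

\item The prediction (\ref{final}) for $\dip$ is more than twice as precise as the previous one, and lower by $1.1\un$. About two thirds of the shift are unrelated to new data, see Table~\ref{tab:shift}.

\item The largest uncertainties now come from the quadrupole term and from $F_V$. The constant $c_P^r$ could be determined on the lattice. We have not improved the predictions for $\alpha_{1,2}+\beta_{1,2}$, nor included isospin breaking in the Compton amplitude.
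\end{enumerate}

\appendix

\section{Comparison with the previous calculations}

Equation numbers of Ref.~\cite{BT} refer to its arXiv version. The form factor $A$ used there is $-\Gamma_A$.

\begin{enumerate}
\item The pole in Eq.~(\ref{G2res}) agrees with Eq.~(23) of Ref.~\cite{BT}. Part of the finite term is given there as a numerical fit, Eq.~(42). With $x=(1-w)/2$, it amounts to
\[
\Phi\simeq-\tfrac{307}{5400}+\tfrac{1427}{16200}x-0.005648-0.000525x+0.005195x^2\,.
\]
Thus $\Phi(1)=-0.06250$ and $\Phi'(1)=-0.04378$, to be compared with $-1/16$ and $-0.04376$ from Eq.~(\ref{Phi}). The two calculations use different methods, so this is a strong check on both.

\item The irreducible one-loop graphs agree as well. The difference lies in Eq.~(21) of Ref.~\cite{BT}, which corresponds to $Z^{1/2}=1+\Delta/2F^2$. The sign in our Eq.~(\ref{Z}) is confirmed in three ways. First, the current (\ref{L2}) gives $F(1-\Delta/2F^2)Z^{1/2}$ for the loop part of $F_\pi$, which must equal $F(1-\Delta/F^2)$ \cite{GL}. Second, $\lb_4-3l=Nl_4^r-4l$, and $-4\xi l$ is the pion logarithm that multiplies $L_9^r+L_{10}^r$ in the three-flavour result of Ref.~\cite{Geng}, as displayed in Eq.~(4.3) of Ref.~\cite{UP}. Third, the other sign would leave an uncancelled scale dependence $l\lD$ in Eq.~(\ref{theorem}).

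\item Table~\ref{tab:shift} traces the change in the polarizability. The second row reproduces the value of $\lD$ found in Ref.~\cite{BT}. In every row, the last column follows from Eq.~(\ref{d1}) with the LECs (\ref{li}) and $a_1^r+8b^r=0$, namely $\dip=5.72+2.44(\lD-3)$ \cite{GIS}. The two-loop amplitude of Ref.~\cite{GIS} is used unchanged.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{\small Successive changes in $\lD$ and in the dipole polarizability.}\label{tab:shift}
\begin{tabular}{l||c|c}\hline
&$\lD$&$\dip$\\\hline
value used in Ref.~\cite{GIS}&3.00&5.72\\
formula of Ref.~\cite{BT}, $F_A=0.0116$, $\lb_1-\lb_2=-6.7$, $\lb_4=4.3$&2.99&5.69\\
LECs from Eq.~(\ref{li})&2.81&5.27\\
corrected logarithm, Eq.~(\ref{f})&2.70&4.99\\
$F_A$ from Eq.~(\ref{FA})&2.59&4.72\\\hline
\end{tabular}
\end{table}

\section{Sunset integrals}

We set $M=1$ and use position space methods \cite{GKP}. The relations below include the known differential equation for the sunset integral \cite{BFT}.

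1. Introduce the radial functions $Y=G(\partial G)^2$ and $X$, with $\partial_\mu X=(\partial G)^2\partial_\mu G$. We use the same letters for their Fourier transforms. From $(1-\partial^2)G=\delta^d(z)$,
\begin{gather*}
B=-G^2-2(\partial G)^2+2\Delta\,\delta^d(z)\,,\qquad k=-\tfrac13G^3-2X\,,\\
\partial^2G^3=6Y+3G^3-3\Delta^2\delta^d(z)\,.
\end{gather*}
In momentum space, therefore,
\begin{equation}\label{g}
Y=\tfrac16(\zeta-3)S+\tfrac12\Delta^2\,,\qquad g=\tfrac43(1-2\zeta)S+8X+8\Delta^2\,.
\end{equation}

2. The radial equation $G_{rr}+(d-1)G_r/r=G$ implies
\[
z\cdot\partial X=z\cdot\partial\,(Y-\tfrac23G^3)+2(d-1)Y\,,\qquad z_\mu\partial^2X+2(d-1)\partial_\mu X=3z_\mu Y\,.
\]
The factors of $z$ remove the contact terms. The transforms of these equations are
\begin{align}
dX+2\zeta X'&=(2-d)Y+2\zeta Y'-\tfrac23(dS+2\zeta S')\,,\nonumber\\
\zeta X'-(d-2)X&=3Y'\,,\label{ode}
\end{align}
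where $d$ is the dimension. Eliminating $X'$,
\begin{equation}\label{X}
(3d-4)X=\Big[\frac{(4-d)(\zeta-3)}6-\frac{2d}3\Big]S+\frac{(\zeta-1)(\zeta-9)}3S'-\frac{d-2}2\Delta^2\,.
\end{equation}

3. The function $S$ is regular at $\zeta=1$. Inserting Eq.~(\ref{X}) in the second equation (\ref{ode}) and in its derivative, we find at this point
\begin{gather}
S'=-\frac d8S-\frac{3(d-2)^2}{16(d-3)}\Delta^2\,,\nonumber\\
16(d-4)S''+2(d^2-d-18)S'+(d-3)(d-4)S=0\,,\label{onshell}
\end{gather}
with $\Delta=-C/[\epsilon(1-\epsilon)]$. Since $S''$ is ultraviolet finite, these two relations fix the first three terms in
\begin{equation}
S(1)=-C^2\Big\{\frac3{2\epsilon^2}+\frac{17}{4\epsilon}+\frac{59}8+\Big(\frac{65}{16}+\frac{4\pi^2}3\Big)\epsilon+\cdots\Big\}\,.
\end{equation}
The fourth term is known from on-shell renormalization \cite{Broadhurst}, and is needed only for $S''$. Equations (\ref{ode})--(\ref{onshell}) now give, at $\zeta=1$ and in units of $C^2$,
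\begin{align}
S'&=\frac1{4\epsilon}-\frac38\,,& S''&=\frac52-\frac{\pi^2}4\,,\nonumber\\
X'&=-\frac{11}{48\epsilon}-\frac5{64}\,,& X''&=(d-3)X'+S'-S''=\frac1{48\epsilon}+\frac1{192}-S''\,.
\end{align}
All higher derivatives are finite, so the divergence of Eq.~(\ref{G2}) is linear in $w$. The pole of $g''$ is $-7/(6\epsilon)$.

4. By Eq.~(\ref{g}), the value and the $w$-derivative of Eq.~(\ref{G2}) at $w=1$ are
\begin{align}
\tfrac12g'+\tfrac43S&=4X'-\tfrac23S'=-\frac{13}{12\epsilon}-\frac1{16}\,,\nonumber\\
\tfrac16g''+\tfrac89S'&=\tfrac43X''-\tfrac29S''=\frac1{36\epsilon}-\frac{559}{144}+\frac{7\pi^2}{18}\,.
\end{align}
This proves Eqs.~(\ref{G2res}) and (\ref{Phi}).

\end{document}
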